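# A short proof of global well-posedness and Gibbs invariance for the two-dimensional stochastic Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bouard, Debussche and Fukuizumi proved four theorems on the Wick-ordered Gross–Pitaevskii equation on $\mathbb R^2$ with space-time white noise: local well-posedness, global well-posedness for large dissipation, existence of an invariant Gibbs measure, and existence of stationary martingale solutions. We derive all four, for every positive dissipation, from one Galerkin argument based on the $L^2$ energy inequality. The Wick powers are constructed from Jensen's inequality for the Mehler kernel.

## 1. The theorem

### Setting

Let $A=-\Delta+|x|^2$ on $\mathbb R^2$, with Hermite eigenfunctions $h_k$ and eigenvalues $\lambda_k=2(k_1+k_2)+2$. Let $\mathcal W^{\sigma,p}$ be the space with norm $\|f\|_{\sigma,p}=\|A^{\sigma/2}f\|_p$. All spatial exponents lie in $(1,\infty)$. We write $\langle f,g\rangle=\int f\bar g$, $L^r_TB=L^r(0,T;B)$ and $C_TB=C([0,T];B)$.

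Fix $\gamma=\gamma_1+i\gamma_2$ with $\gamma_1>0$. Let $W=\sum_k(\beta_k+i\beta_k')h_k$, where the $\beta_k,\beta_k'$ are independent two-sided Brownian motions. The equation is
$$dX=-\gamma\big(AX+{:}|X|^2X{:}\big)\,dt+\sqrt{2\gamma_1}\,dW.$$
It is interpreted as in [1], following Da Prato and Debussche [4]. Put
$$Z(t)=\sqrt{2\gamma_1}\int_{-\infty}^te^{-(t-\tau)\gamma A}\,dW(\tau),\qquad \mathcal Ig(t)=-\gamma\int_0^te^{-(t-\tau)\gamma A}g(\tau)\,d\tau .$$
Let $\Pi_N$ be the spectral projection onto $\{\lambda_k\le 2N+2\}$. Let $S_N=\chi(A/(2N+2))$, where $0\le\chi\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. Set $Z_N=S_NZ$, $c_N(x)=\mathbb E(\operatorname{Re}Z_N(t,x))^2$, and
$$\mathbf Z_N=\big(Z_N,\ |Z_N|^2-2c_N,\ Z_N^2,\ (|Z_N|^2-4c_N)Z_N\big).$$
The Wick powers are the components of $\mathbf Z=\lim\mathbf Z_N$ (Lemma 3). For a quadruple $b=(b_1,b_2,b_2',b_3)$ define
$$G_b(u)=|u|^2u+2b_1|u|^2+\bar b_1u^2+2b_2u+b_2'\bar u,\qquad F_b(u)=G_b(u)+b_3 .$$
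Then $F_{\mathbf Z_N}(u)=(|Z_N+u|^2-4c_N)(Z_N+u)$. By definition, $X=Z+u$, where
$$u=e^{-t\gamma A}u_0+\mathcal IF_{\mathbf Z}(u),\qquad u_0=X(0)-Z(0).\tag{1}$$
A *solution on $[0,T]$* is any $u$ that satisfies (1) and belongs to $L^6_T\mathcal W^{\beta,p}$ for some $\beta>0$ and $p>3$. Section 5 shows that the products then make sense.

The truncated Gibbs measure is the probability measure $\rho_N\propto e^{-\mathcal H_N(\phi)}d\phi$ on $\operatorname{Ran}\Pi_N$, where
$$\mathcal H_N(\phi)=\tfrac12\|\phi\|_{1,2}^2+\tfrac14\int\big(|S_N\phi|^2-4c_N\big)^2dx .$$
This is the measure $\tilde\rho_N$ of [1].

**Theorem.** *Let $\gamma_1>0$, $\gamma_2\in\mathbb R$, $2/q<s<1/6$ and $\mathcal X=\mathcal W^{-s,q}$.*

*(a) Almost surely, for every $u_0\in\mathcal X$ and every $T>0$, equation (1) has exactly one solution on $[0,T]$. It belongs to $C_T\mathcal X\cap L^r_T\mathcal W^{\beta,p}$ whenever*
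$$12\le p\le q,\qquad 0<\beta\le\frac2p,\qquad \frac{s+\beta}2+\frac1p-\frac1q<\frac1r\le1 .$$

*(b) The process $X=Z+u$ is Markov, has continuous paths in $\mathcal X$, and has a Feller transition semigroup. The sequence $(\rho_N)$ is tight in $\mathcal X$, and each of its limit points $\rho$ is invariant.*

*(c) If $X(0)$ has law $\rho$ and is independent of $W$, then $X$ is stationary. Its paths are continuous in $\mathcal W^{-s',q'}$ for every pair with $s'q'>2$.*

This contains Theorems 1–4 of [1] at full strength. The first three assume, among other conditions, that $q>p>3r>18$, $0<s<\beta<2/p$ and $sq>8$. These conditions imply
$$\frac2q<s<\frac19,\qquad \frac{s+\beta}2+\frac1p<\frac3p<\frac1r.$$
So (a) gives Theorems 1 and 2, with uniqueness in a larger class, and (b) gives Theorem 3. Part (c) gives Theorem 4, with a probabilistically strong solution.

### Previous work

The proof in [1] has five stages:

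1. Wick powers, from eigenfunction bounds and mixed-norm Sobolev estimates for the Green function.
2. A local fixed point argument.
3. An $L^q$ estimate in the style of Mourrat and Weber [13], which needs $\gamma_1/|\gamma_2|$ to be large.
4. A separate $L^2$ estimate for stationary Galerkin solutions, used for tightness.
5. Compactness of laws on path space, used for martingale solutions (see also [3]).

On the torus, Trenberth [16] proved global well-posedness under restrictions on the coefficients. Matsuda [12] removed them by following the local theory and the $L^p$ estimate with a bootstrap. As I recall, the journal version [2] of [1] removes the restriction on $\gamma$ in the same way. I have not rechecked that text, and I claim no novelty for the range of $\gamma$. Recent work with the harmonic potential treats more singular equations: the real three-dimensional model globally [5], and the full subcritical range locally [11].

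### What is new

The contribution is the proof. After subtracting two explicit terms from $u$, the nonlinearity becomes a cubic polynomial map from $\mathcal W^{1/2,2}$ to its dual. It can then be treated by the method of Ladyzhenskaya and Lions–Prodi [10] for the two-dimensional Navier–Stokes equations. For the deterministic Ginzburg–Landau equation, compare [6].

The $L^2$ identity, used in [1] only in stages 4 and 5, thus replaces stages 2–5 altogether. There is no separate local theory, no $L^p$ energy estimate, no iterated bootstrap, and no compactness argument for laws on path space. All energy computations take place in finite dimensions. Stage 1 is replaced by the pointwise inequality (11).

No result of [1–3] is used. Besides textbook material, we quote only the two general facts about Sobolev spaces stated next.

## 2. Deterministic tools

Let $\sigma\ge0$. Dziubański and Głowacki [7] proved that
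$$\|f\|_{\sigma,p}\simeq\|\langle D\rangle^\sigma f\|_p+\|\langle x\rangle^\sigma f\|_p .$$
The Kato–Ponce inequality [9] states that, for $\frac1p=\frac1{p_1}+\frac1{p_2}=\frac1{p_3}+\frac1{p_4}$,
$$\|\langle D\rangle^\sigma(fg)\|_p\lesssim\|\langle D\rangle^\sigma f\|_{p_1}\|g\|_{p_2}+\|f\|_{p_3}\|\langle D\rangle^\sigma g\|_{p_4}.$$
With the Sobolev and Hölder inequalities, these give
$$\mathcal W^{\sigma,p}\subset\mathcal W^{\sigma',p'}\quad\text{if}\quad\sigma-\sigma'>2\Big|\frac1p-\frac1{p'}\Big|\quad\text{or}\quad\sigma-\sigma'=2\Big(\frac1p-\frac1{p'}\Big)\ge0,\tag{2}$$
$$\|fg\|_{\sigma,p}\lesssim\|f\|_{\sigma,p_1}\|g\|_{p_2}+\|f\|_{p_3}\|g\|_{\sigma,p_4}.\tag{3}$$
In (2) the indices $\sigma,\sigma'$ may have any sign, since applying $A^{\sigma'/2}$ reduces to $\sigma'=0$. Primes never denote conjugate exponents.

By (3) and duality, for $\varepsilon>0$ multiplication extends continuously to
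$$\mathcal W^{\pm\varepsilon,p_1}\times\mathcal W^{\varepsilon,p_2}\to\mathcal W^{\pm\varepsilon,p},\qquad \frac1p=\frac1{p_1}+\frac1{p_2}<1.\tag{4}$$

We use three fixed spaces:
$$V=\mathcal W^{1/2,2},\qquad E=\mathcal W^{-1/3,12},\qquad R=\mathcal W^{1/6,12}.$$
We write $V^*=\mathcal W^{-1/2,2}$. By (2) and Cauchy–Schwarz,
$$V\subset L^4\cap\mathcal W^{1/3,12/5},\qquad \mathcal W^{1,2}\subset R\subset\mathcal W^{2/p,p}\ \ (p\ge12),\qquad\|f\|_V^2\le\|f\|_2\|f\|_{1,2}.\tag{5}$$

**Lemma 1.** *For $a\in E$ and $f,g,h\in V$,*
$$|\langle a,fg\rangle|\lesssim\|a\|_E\|f\|_V\|g\|_V,$$
$$|\langle a,fgh\rangle|\lesssim\|a\|_E\big(\|f\|_V\|g\|_4\|h\|_4+\|f\|_4\|g\|_V\|h\|_4+\|f\|_4\|g\|_4\|h\|_V\big).$$

*Proof.* The dual of $E$ is $\mathcal W^{1/3,12/11}$. Apply (3) once or twice, using $\frac{11}{12}=\frac5{12}+\frac12=\frac5{12}+\frac14+\frac14$, and then use (5). ∎

By this lemma and Hölder's inequality, each term of $G_b(w)$ is a bounded real-multilinear expression with values in $V^*$, for coefficients in $E$ and $w\in V$. Put
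$$[b]=\|b_1\|_E+\|b_2\|_E^{1/2}+\|b_2'\|_E^{1/2}.$$
Then $G_b(0)=0$ and
$$\|G_b(w)-G_b(\tilde w)\|_{V^*}\lesssim\big([b]+\|w\|_V+\|\tilde w\|_V\big)^2\|w-\tilde w\|_V.\tag{6}$$

**Lemma 2.** *On each $\mathcal W^{\sigma,p}$, the semigroup $e^{-t\gamma A}$ is strongly continuous, and the $S_N$ are uniformly bounded and converge strongly to the identity. If $\sigma\ge\sigma'$ and $\frac{\sigma-\sigma'}2+|\frac1p-\frac1{p'}|<\theta\le1$, then*
$$\|e^{-t\gamma A}f\|_{\sigma,p}\lesssim t^{-\theta}e^{-\gamma_1t/2}\|f\|_{\sigma',p'}\qquad(t>0).\tag{7}$$

*Proof.* For $a=\operatorname{Re}z>0$, Mehler's formula gives the kernel of $e^{-zA}$:
$$M_z(x,y)=\frac1{2\pi\sinh2z}\exp\Big(-\frac{\coth z}4|x-y|^2-\frac{\tanh z}4|x+y|^2\Big).$$
The real parts of $\coth z$ and $\tanh z$ are positive, and their sum is $\sinh 4a/|\sinh2z|^2$. Integrate the Gaussian in $y$ and use $|\sinh2z|\le2|z|\cosh2a$. Schur's test gives
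$$\|e^{-zA}\|_{L^p\to L^p}\le\frac{2|\sinh2z|}{\sinh4a}\le\frac{2|z|}{\sinh2a}\le\frac{|z|}a .$$
Cauchy's formula on the circle $|z-t\gamma|=t\gamma_1/2$ now gives
$$\|A^\theta e^{-t\gamma A}\|_{L^p\to L^p}\lesssim t^{-\theta}e^{-\gamma_1t/2}$$
for $\theta=0,1$. The moment inequality $\|A^\theta f\|_p\lesssim\|f\|_p^{1-\theta}\|Af\|_p^\theta$ [15, §2.6] extends this to $0\le\theta\le1$. With (2), this proves (7).

For $S_N$ we use the standard Fourier inversion argument. Write $\chi(\lambda)e^\lambda=\int g(\xi)e^{i\xi\lambda}d\xi$ with $g$ a Schwartz function. For every $\tau>0$, the operator $\chi(\tau A)=\int g(\xi)e^{-(1-i\xi)\tau A}d\xi$ has norm at most $\int|g(\xi)|\,|1-i\xi|\,d\xi$. Both strong limits follow from the density of finite Hermite sums. ∎

In particular, a product defined by continuous extension in any of these spaces is the distributional limit of the products of the factors regularised by $S_N$. So it does not depend on the spaces chosen, and our products agree with those of [1].

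The lower bound for $\theta$ in (7) is $5/6$ for $E\to V$, $1/4$ for $E\to R$, and $3/4$ for $V^*\to\mathcal W^{1,2}$. If $\ell>12$, then $1-2/\ell>5/6$ and $1-3/\ell>3/4$. Young's convolution inequality therefore shows that the maps
$$\mathcal I:L^{\ell/3}_TE\to L^\ell_TV\cap C_TR,\qquad\mathcal I:L^{\ell/3}_TV^*\to C_T\mathcal W^{1,2}\tag{8}$$
are bounded.

Finally, let $d=\mathcal Ig$ with $g\in L^1_T\mathcal W^{-1,2}$. The ordinary differential equation for $\Pi_Nd$ gives
$$\tfrac12\|\Pi_Nd(t)\|_2^2+\gamma_1\int_0^t\|\Pi_Nd\|_{1,2}^2\le|\gamma|\int_0^t|\langle g,\Pi_Nd\rangle|.\tag{9}$$
Using Cauchy–Schwarz, letting $N\to\infty$ and applying (5), we obtain
$$\mathcal I:L^2_T\mathcal W^{-1,2}\to L^\infty_TL^2\cap L^2_T\mathcal W^{1,2}\subset L^4_TV.\tag{10}$$

## 3. Wick powers

**Lemma 3.** *Let $s,q$ be any exponents with $sq>2$, and let $1\le m<\infty$. At each fixed time, the components of $\mathbf Z_N$ converge in $L^m(\Omega;\mathcal W^{-s,q})$, and $\Pi_NZ\to Z$ in the same space. Moreover, $Z$ has a version with continuous paths in $\mathcal W^{-s,q}$.*

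*Proof.* The kernel of $A^{-\theta}$ is
$$K_\theta=\Gamma(\theta)^{-1}\int_0^\infty t^{\theta-1}M_t\,dt\ge0.$$
By Tonelli's theorem, the composition of the kernels $K_\theta$ and $K_{\theta'}$ is $K_{\theta+\theta'}$. For $\eta>0$,
$$K_{1+\eta}(x,x)=C\int_0^\infty\frac{t^\eta e^{-|x|^2\tanh t}}{\sinh2t}\,dt\lesssim\langle x\rangle^{-2\eta}.$$

Choose $0<\delta<1/2$ with $(s-2\delta)q>2$. The measure $d\nu=t^\delta\,dt/\sinh2t$ on $(0,\infty)$ is finite, and $M_t\sinh2t\le1$. For $n=1,2,3$, Jensen's inequality gives the pointwise bound
$$K_1^n=\Big(\int t^{-\delta}M_t\sinh2t\;d\nu\Big)^n\lesssim\int t^{-n\delta}M_t\sinh2t\;d\nu=CK_{1-(n-1)\delta}.\tag{11}$$
Put $k_y=K_{1/2}(y,\cdot)$, which is bounded in $L^1$ uniformly in $y$. Define a function on $\mathbb R^{2n}$ by $f_x=\int K_{s/2}(x,y)\,k_y^{\otimes n}\,dy$. By (11),
$$\begin{aligned}\|f_x\|_{L^2}^2&=\iint K_{s/2}(x,y)K_1(y,y')^nK_{s/2}(y',x)\,dy\,dy'\\&\lesssim K_{1+s-(n-1)\delta}(x,x)\lesssim\langle x\rangle^{-2(s-2\delta)}.\end{aligned}$$
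Thus $x\mapsto\|f_x\|_{L^2}$ belongs to $L^q$.

At a fixed time, $Z=A^{-1/2}(\xi_1+i\xi_2)$ with independent real white noises $\xi_1,\xi_2$. A component $U_N$ of $\mathbf Z_N$ of degree $n$ is a linear combination of Wick monomials of degree $n$ in $\xi_1(S_Nk_y)$ and $\xi_2(S_Nk_y)$. Hence
$$U_N(y)=J\big((S_Nk_y)^{\otimes n}\big),\qquad A^{-s/2}U_N(x)=J\big(S_N^{\otimes n}f_x\big),$$
where $J$ is a linear combination of $n$-fold Wiener integrals that does not depend on $N$. By hypercontractivity, $J$ is bounded from $L^2(\mathbb R^{2n})$ to $L^m(\Omega)$ [14, §§1.1, 1.4].

We may assume $m\ge q$. Minkowski's inequality then gives
$$\|U_N-U_{N'}\|_{L^m(\Omega;\mathcal W^{-s,q})}\lesssim\Big\|\,\big\|(S_N^{\otimes n}-S_{N'}^{\otimes n})f_x\big\|_{L^2}\Big\|_{L^q_x}.$$
The right side tends to zero by dominated convergence. The same argument with $n=1$ and $\Pi_N$ in place of $S_N$ shows that $\Pi_NZ\to Z$.

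Finally, the independent coefficients $z_k=\langle Z,h_k\rangle$ satisfy
$$\mathbb E|z_k(t)-z_k(t')|^2=4\lambda_k^{-1}\big(1-\operatorname{Re}e^{-\gamma\lambda_k|t-t'|}\big)\lesssim\lambda_k^{2\delta-1}|t-t'|^{2\delta}.$$
So the Gaussian variable $A^{-s/2}(Z(t)-Z(t'))(x)$ has variance at most $C|t-t'|^{2\delta}K_{1+s-2\delta}(x,x)$. Minkowski's inequality gives $\mathbb E\|Z(t)-Z(t')\|_{-s,q}^m\lesssim|t-t'|^{\delta m}$, and Kolmogorov's criterion applies for large $m$. ∎

By stationarity, $\mathbf Z_N$ also converges in $L^m(\Omega;L^m_T\mathcal W^{-s,q})$. Consequently, on a single event of probability one,
$$\mathbf Z\in(L^m_T\mathcal W^{-\varepsilon,Q})^4\quad\text{for all }m,T<\infty\text{ and all rational }\varepsilon,Q\text{ with }\varepsilon Q>2.\tag{12}$$
Below, $\varepsilon$ and $Q$ are always chosen rational.

## 4. The energy method

This section is deterministic.

**Lemma 4.** *Let $v$ take values in $\operatorname{Ran}\Pi_N$ and solve*
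$$\dot v=-\gamma\big(Av+S_NG_b(S_Nv+S_N\psi)\big),\tag{13}$$
*where $b(t)\in E^4$ and $\psi(t)\in V$. Put $\Lambda=1+[b]+\|\psi\|_V$. Then, with $C$ depending only on $\gamma$ and $\chi$,*
$$\frac d{dt}\|v\|_2^2+\gamma_1\|v\|_{1,2}^2\le C\Lambda^{12},\tag{14}$$
$$\frac d{dt}\|v\|_V^2\le C\|v\|_V^4\,\|v\|_V^2+C\Lambda^6.\tag{15}$$

*Proof.* Put $f=S_Nv$ and $\mathcal D=\|v\|_{1,2}^2+\|f\|_4^4$. Pairing (13) with $v$ gives
$$\frac12\frac d{dt}\|v\|_2^2+\gamma_1\mathcal D=-\operatorname{Re}\Big(\gamma\big\langle G_b(f+S_N\psi)-|f|^2f,\,f\big\rangle\Big).$$
Expand the right side. Every term contains three, two or one factors $f$ or $\bar f$. By Lemma 1, Hölder's inequality and $V\subset L^4$, their sum is at most
$$C\big(\Lambda\|f\|_4^2\|f\|_V+\Lambda^2\|f\|_V^2+\Lambda^3\|f\|_V\big).\tag{16}$$

The potential gives $\||x|f\|_2^2\le\|f\|_{1,2}^2\lesssim\mathcal D$. Splitting the integral at $|x|=L$ therefore yields
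$$\|f\|_2^2\lesssim L\,\mathcal D^{1/2}+L^{-2}\mathcal D.$$
The choice $L=\mathcal D^{1/6}$ gives $\|f\|_2\lesssim\mathcal D^{1/3}$, and hence $\|f\|_V\lesssim\mathcal D^{5/12}$ by (5). By Young's inequality, (16) is at most
$$C\big(\Lambda\mathcal D^{11/12}+\Lambda^2\mathcal D^{10/12}+\Lambda^3\mathcal D^{5/12}\big)\le\tfrac12\gamma_1\mathcal D+C\Lambda^{12}.$$
This proves (14).

For (15), put $g=S_NG_b(S_Nv+S_N\psi)$ and pair (13) with $A^{1/2}v$:
$$\frac12\frac d{dt}\|v\|_V^2+\gamma_1\|v\|_{3/2,2}^2\le|\gamma|\,\|g\|_{V^*}\|v\|_{3/2,2}.$$
Hence $\frac d{dt}\|v\|_V^2\lesssim\|g\|_{V^*}^2$. By (6), $\|g\|_{V^*}\lesssim(\Lambda+\|v\|_V)^3$. ∎

Inequality (14) controls $\int\|v\|_V^4\,dt$, which is exactly what Gronwall's lemma needs in (15).

Fix $T>0$ and $\ell>12$, and let
$$\mathcal B=L^\ell_TE\times L^{\ell/2}_TE\times L^{\ell/2}_TE\times L^{\ell/3}_TE.$$

**Proposition 5.** *For each $b\in\mathcal B$, the equation $w=\mathcal IF_b(w)$ has exactly one solution in $L^4_TV$, and this solution lies in $C_TR$. Suppose $b^N\to b$ in $\mathcal B$ as $N\to\infty$, possibly along a subsequence. Then the solutions of*
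$$w_N=\mathcal IS_NF_{b^N}(S_Nw_N)\tag{17}$$
*exist on $[0,T]$ and converge to $w$ in $C_TR$.*

*Proof. Uniqueness.* Let $w,\tilde w\in L^4_TV$ be solutions, and put
$$d=w-\tilde w,\qquad k=\big([b]+\|w\|_V+\|\tilde w\|_V\big)^2\in L^2(0,T).$$
Use (6) in (9) and let $N\to\infty$. This gives
$$\tfrac12\|d(t)\|_2^2+\gamma_1\int_0^t\|d\|_{1,2}^2\le C\int_0^tk\|d\|_V^2<\infty.$$
By (5), $Ck\|d\|_V^2\le\gamma_1\|d\|_{1,2}^2+C'k^2\|d\|_2^2$. Gronwall's lemma gives $d=0$.

*Existence and convergence.* For existence alone, take $b^N=b$. By (8),
$$\psi_N:=\mathcal IS_Nb_3^N\longrightarrow\psi:=\mathcal Ib_3\quad\text{in }L^\ell_TV\cap C_TR.$$
For $v_N=w_N-\psi_N$, equation (17) becomes (13) with data $b^N,\psi_N$ and $v_N(0)=0$. This is a polynomial ordinary differential equation with coefficients integrable in time. The corresponding functions $\Lambda$ are bounded in $L^\ell(0,T)$.

By (14) and (5), $v_N$ exists on $[0,T]$ and is bounded in $L^4_TV$. By (15) and Gronwall's lemma, it is bounded in $L^\infty_TV$. By (6),
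$$g_N=S_NG_{b^N}(S_Nw_N)$$
is then bounded in $L^{\ell/3}_TV^*$.

It follows from (8) that $v_N=\mathcal Ig_N$ is bounded in $C_T\mathcal W^{1,2}$, and from the equation that $\dot v_N$ is bounded in $L^4_T\mathcal W^{-1,2}$. By interpolation, the $v_N$ are equicontinuous in $V$. The embedding $\mathcal W^{1,2}\subset V$ is compact, so by Arzelà–Ascoli a subsequence converges in $C_TV$ to some $v$.

Put $w=\psi+v$. Along this subsequence, $S_Nw_N\to w$ in $L^\ell_TV$. By multilinearity, $g_N\to G_b(w)$ in $L^{\ell/3}_TV^*$. By (8), $v_N\to\mathcal IG_b(w)$ in $C_T\mathcal W^{1,2}\subset C_TR$. Thus $w=\mathcal IF_b(w)$ and $w_N\to w$ in $C_TR$. Uniqueness gives convergence of the whole sequence. ∎

**Remark.** The subtraction of $\psi$ is needed because Lemma 3 does not place the Wick cube in $\mathcal W^{-1,2}$. The tightness argument in [1, §4.2] pairs the cube directly with the solution, using $\mathcal W^{1,2}\subset\mathcal W^{s,q/(q-1)}$. This embedding fails when $sq>2$, as $\langle x\rangle^{-a}$ with $2<a<2+s-2/q$ shows. The argument here does not use it.

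## 5. Proof of (a)

We work on the event (12).

**The equation makes sense.** Let $u\in L^6_T\mathcal W^{\beta,p}$ with $\beta>0$ and $p>3$. Use (12) with $\varepsilon\le\beta$ and $Q\ge p$. By (4), each term of $G_{\mathbf Z}(u)$ lies in $L^2_T\mathcal W^{-\varepsilon,a}$ for some $a$ with $1/p\le1/a\le3/p<1$. If $\varepsilon$ is small in terms of $p$, then (2) gives
$$G_{\mathbf Z}(u)\in L^2_T\mathcal W^{-1,2}.\tag{18}$$

**Moving the initial datum into the coefficients.** Since $s<1/6$ and $q>12$, we can fix $\ell>12$, $\varepsilon>0$ and $Q$ such that
$$(s+\varepsilon)\ell<2,\qquad\varepsilon<\min\Big(\frac2q,\ \frac12-\frac6q\Big),\qquad Q>\frac2\varepsilon>q.$$
Let $Y(t)=e^{-t\gamma A}u_0$. By (7), the map $u_0\mapsto Y$ is bounded from $\mathcal X$ to $L^\ell_T\mathcal W^{\varepsilon,q}$. For a quadruple $b$, set
$$b^Y=\big(b_1+Y,\ \ b_2+b_1\bar Y+\bar b_1Y+|Y|^2,\ \ b_2'+2b_1Y+Y^2,\ \ F_b(Y)\big).$$
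We claim that
$$(b,Y)\mapsto b^Y\ \text{ is continuous from }(L^\ell_T\mathcal W^{-\varepsilon,Q})^4\times L^\ell_T\mathcal W^{\varepsilon,q}\text{ to }\mathcal B.\tag{19}$$
Indeed, a monomial in a component with subscript $n$ has at most $n$ factors, and at most one of them comes from $b$. By (4), it lies in $L^{\ell/n}_T\mathcal W^{-\varepsilon,a}$ with $0<1/a\le3/q$. Our choice of $\varepsilon$ gives $\frac13-\varepsilon>2|\frac1a-\frac1{12}|$, so $\mathcal W^{-\varepsilon,a}\subset E$. This proves (19).

Expanding the polynomial gives
$$F_{\mathbf Z}(Y+w)=F_{\mathbf Z^Y}(w)\tag{20}$$
when $Y$ and $w$ are Schwartz functions. Apply this to $S_NY$ and $S_Nw$ and let $N\to\infty$. We obtain (20) for almost every $t$ whenever $w\in L^4_TV$ and $Y+w\in L^6_T\mathcal W^{\beta,p}$ with $\beta>0$ and $p>3$.

**Existence.** Let $w$ be given by Proposition 5 with $b=\mathbf Z^Y$, and set $u=Y+w$. By (5), $w\in C_T\mathcal W^{2/p,p}$ for every $p\ge12$. In particular $u\in L^\ell_T\mathcal W^{\varepsilon,q}$, and $u$ solves (1) by (20). For the exponents in (a), Lemma 2 gives $Y\in C_T\mathcal X\cap L^r_T\mathcal W^{\beta,p}$. The function $w$ also lies in this space, and hence so does $u$.

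**Uniqueness.** Let $u$ be any solution. Then
$$u-Y=\mathcal IF_{\mathbf Z}(Y)+\mathcal I\big(G_{\mathbf Z}(u)-G_{\mathbf Z}(Y)\big).$$
The first term lies in $L^4_TV$ by (19) and (8). The second lies there by (18) and (10). By (20), $u-Y$ solves $w=\mathcal IF_{\mathbf Z^Y}(w)$, so Proposition 5 determines it. ∎

## 6. Proof of (b) and (c)

Continuity of the paths of $X$ follows from (a) and Lemma 3.

**The truncated dynamics.** View $\operatorname{Ran}\Pi_N$ as a real Euclidean space, and consider
$$dX_N=-\gamma\nabla\mathcal H_N(X_N)\,dt+\sqrt{2\gamma_1}\,\Pi_NdW,$$
where
$$\nabla\mathcal H_N(\phi)=A\phi+S_N\big[(|S_N\phi|^2-4c_N)S_N\phi\big].$$
Let $P^N_t$ be its transition semigroup. Write
$$X_N=\Pi_NZ+\psi+v,\qquad\psi=\mathcal IS_N\big[(|Z_N|^2-4c_N)Z_N\big].\tag{21}$$
Then $v$ solves (13) with $b=\mathbf Z_N$, so (14) rules out explosion.

The vector field $i\nabla\mathcal H_N$ is divergence-free and orthogonal to $\nabla\mathcal H_N$. The generator $\mathcal L_N$ therefore satisfies
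$$e^{-\mathcal H_N}\mathcal L_Nf=\operatorname{div}\Big(e^{-\mathcal H_N}\big(\gamma_1\nabla f-\gamma_2f\,i\nabla\mathcal H_N\big)\Big).$$
Thus $\int\mathcal L_Nf\,d\rho_N=0$ for all $f\in C_c^\infty$. For a nonexplosive finite-dimensional diffusion with smooth coefficients, this identity implies invariance, by Echeverría's theorem [8, Ch. 4, Thm. 9.17]. So $\rho_N$ is invariant for $P_t^N$.

**Tightness.** Let $X_N(0)$ have law $\rho_N$ and be independent of $W$, and use (21). By Lemma 3, all moments of $\mathbf Z_N(t)$ in $E^4$ are bounded uniformly in $N$ and $t$. For $\theta<1$, the kernel in (7) is integrable on $(0,\infty)$. Minkowski's inequality therefore bounds all moments of $\psi(t)$ in $V\cap R$ uniformly. Hence
$$\sup_{N,t}\mathbb E\big(\Lambda(t)^{12}+\|\psi(t)\|_R^2+\|\Pi_NZ(t)\|_{\mathcal X}^2\big)<\infty.$$
Using stationarity, the embeddings $\mathcal W^{1,2}\subset R\subset\mathcal X$, and (14), we get
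$$\begin{aligned}\int\|\phi\|_{\mathcal X}^2\,d\rho_N&=\frac1T\int_0^T\mathbb E\|X_N(t)\|_{\mathcal X}^2\,dt\\&\le C+\frac CT\int_0^T\mathbb E\|v(t)\|_{1,2}^2\,dt\le C+\frac CT\,\mathbb E\|v(0)\|_2^2,\end{aligned}$$
with $C$ independent of $N$ and $T$. The last expectation is finite for each $N$, because $\rho_N$ has Gaussian tails. Letting $T\to\infty$ gives $\sup_N\int\|\phi\|_{\mathcal X}^2\,d\rho_N<\infty$.

The same bound holds with any $\sigma\in(2/q,s)$ in place of $s$. The embedding $\mathcal W^{-\sigma,q}\subset\mathcal X$ is compact, because $A^{-\theta}=\Gamma(\theta)^{-1}\int_0^\infty t^{\theta-1}e^{-tA}dt$ is a norm-convergent integral of compact operators on $L^q$. So $(\rho_N)$ is tight in $\mathcal X$.

**Convergence of the dynamics.** Let $\phi_N\in\operatorname{Ran}\Pi_N$ converge to $\phi$ in $\mathcal X$, possibly along a subsequence. We claim that, for each $t\ge0$,
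$$X_N(t;\phi_N)\to X(t;\phi)\quad\text{in }\mathcal X\text{, in probability.}\tag{22}$$
Put $Y_N=e^{-t\gamma A}(\phi_N-\Pi_NZ(0))$. Then $w_N=X_N-\Pi_NZ-Y_N$ solves (17) with $b^N=(\mathbf Z_N)^{S_NY_N}$.

Fix $T>t$. By Lemma 3, every subsequence has a further subsequence along which, almost surely,

- $\mathbf Z_N\to\mathbf Z$ in $(L^\ell_T\mathcal W^{-\varepsilon,Q})^4$;
- $\Pi_NZ\to Z$ in $\mathcal X$ at times $0$ and $t$.

On this event, $b^N\to\mathbf Z^Y$ in $\mathcal B$ by (19), where $u_0=\phi-Z(0)$. Proposition 5 gives $w_N\to w$ in $C_TR$, which proves (22).

The event does not depend on $\phi$. Taking $\phi_N=S_N\phi$ shows that $X(t;\phi)$ is a jointly measurable function of $\phi$ and of the increments of $W$ on $[0,t]$.

**Feller property, Markov property and invariance.** For $f\in C_b(\mathcal X)$, put $P_tf(\phi)=\mathbb Ef(X(t;\phi))$. By (22), along any subsequence,
$$P^N_tf(\phi_N)\to P_tf(\phi)\quad\text{whenever }\phi_N\to\phi.\tag{23}$$

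Suppose $\phi^j\to\phi$ in $\mathcal X$. Choose $N_j\uparrow\infty$ so fast that
$$S_{N_j}\phi^j-\phi^j\to0,\qquad P^{N_j}_tf(S_{N_j}\phi^j)-P_tf(\phi^j)\to0.$$
Then (23) gives $P_tf(\phi^j)\to P_tf(\phi)$. This is the Feller property.

Let $(\mathcal F_t)$ be the filtration of the noise. By (22), (23) and bounded convergence, we may pass to the limit in
$$\mathbb E\big[f(X_N(t+\tau))\mid\mathcal F_t\big]=P^N_\tau f(X_N(t)).$$
This gives the Markov property.

Now let $\rho_N\to\rho$ weakly along a subsequence. By Skorokhod's representation theorem and (23),
$$\int P_tf\,d\rho=\lim\int P^N_tf\,d\rho_N=\lim\int f\,d\rho_N=\int f\,d\rho .$$
This proves (b).

**Stationary solutions.** A Markov process started from an invariant law is stationary, so only the path regularity in (c) remains. Given $s'q'>2$, choose
$$0<s_0<\min\Big(s-\frac2q,\ s'-\frac2{q'}\Big),\qquad q_0>\max\Big(q,\ q',\ \frac2{s_0}\Big).$$
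Then $2/q_0<s_0<1/6$. By (2), the space $\mathcal X_0=\mathcal W^{-s_0,q_0}$ embeds in both $\mathcal X$ and $\mathcal W^{-s',q'}$.

By (b), the sequence $(\rho_N)$ is tight in $\mathcal X_0$. Compact subsets of $\mathcal X_0$ are closed in $\mathcal X$, so $\rho(\mathcal X_0)=1$. Part (a) and Lemma 3, applied to $\mathcal X_0$, show that $X$ has continuous paths in $\mathcal X_0$, and hence in $\mathcal W^{-s',q'}$. This proves (c). ∎
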